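\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Bernoulli-Carlitz Numbers and Powers of the Carlitz Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro proved that, for a fixed $N\geq 2$ congruent to $1$ modulo $q-1$, no prime of $\mathbb F_q[\theta]$ of large degree $d$ divides the Bernoulli-Carlitz number $BC_{q^d-N}$. We give a short elementary proof of their theorem, including its explicit bound on $d$. The proof computes one coefficient of the $N$th power of the Carlitz logarithm, and uses neither $L$-series nor class modules.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

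Let $B_n$ be the $n$th Bernoulli number. In the theory of finite multiple zeta values of M. Kaneko and D. Zagier (see \cite{KAN}), the part of $\zeta(k)$ is played by the family of residues $B_{p-k}/k \bmod p$, indexed by the large primes $p$. For odd $k$ this family is expected to be non-zero:

\begin{conjecture}
For each odd $k\geq 3$, the set of primes $p>k$ which do not divide the numerator of $B_{p-k}$ is infinite.
\end{conjecture}

A recent preprint of T. Matsusaka (\cite{MAT}) obtains this for at least one of the two values $k=3,5$. Over function fields much more is true. Let $q$ be a power of a prime $p$, and put $A=\mathbb F_q[\theta]$ and $K=\mathbb F_q(\theta)$. The Bernoulli-Carlitz numbers $BC_n\in K$ are given by
\begin{equation}\label{defBC}
\frac{z}{\exp_C(z)}=\sum_{n\geq 0}\frac{BC_n}{\Pi(n)}z^n,
\end{equation}
where $\exp_C$ and $\Pi$ are the exponential and the factorial of Carlitz, recalled in \S\ref{notation}. This agrees with their description by means of Carlitz zeta values (\cite{GOS}, paragraph 9.2). We write $\ell_q(N)$ for the digit sum of $N$ in base $q$. Our purpose is to give an elementary proof of the following result.

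\begin{theorem}\label{main}
Let $P\in A$ be monic and irreducible of degree $d$, and let $N$ be an integer with $2\leq N<q^d$ and $N\equiv 1\pmod{q-1}$. Put $r=\max\{0,\frac{\ell_q(N)-q}{q-1}\}$. If $d>r(N-1)$, and in particular if $d\geq \frac{\ell_q(N)-1}{q-1}N$, then $BC_{q^d-N}$ is $P$-integral and
$$BC_{q^d-N}\not\equiv 0\pmod P.$$
\end{theorem}

In the range $d\geq \frac{\ell_q(N)-1}{q-1}N$, this is the theorem of B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro (\cite{ANT}, Theorem 1.1), which settled a conjecture of B. Angl\`es and F. Pellarin (\cite{AP}). Their proof starts from the fact, established in \cite{AP} and \cite{APT}, that a Pellarin $L$-series in several variables becomes a polynomial after normalization by the Carlitz period and by Anderson-Thakur functions. A specialization $B_N(\theta,\theta)$ of this polynomial controls $BC_{q^d-N}$ modulo $P$. Its degree is bounded by means of an Euler product, and it is shown to be non-zero by an induction whose first step is the computation of a class module. J. Luo and S. Hu (\cite{LH}) have recently found the exact degree of $B_N(\theta,\theta)$ and its order at $\theta=0$, working from its expression as a class module determinant. Their Corollary 8.3 gives a bound on $d$ sharper than ours, so that only the proof of Theorem \ref{main} is claimed to be new.

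We use none of these results, and need only formal identities for the Carlitz module. There are three steps. First, $BC_{q^d-N}/\Pi(q^d-N)$ is the coefficient of $x^{q^d}$ in $\log_C(x)^N$ (Lemma \ref{inversion}). Next, modulo $P$ and in degrees less than $q^d$, each series $\log_C(x)^{q^e}$ is an explicit linear combination of $d$ Carlitz polynomials $g_0,\ldots,g_{d-1}$ (Lemma \ref{interpolation}). Finally, the coefficient of $x^{q^d}$ in a product of the $g_n$ obeys a two-term recursion (Proposition \ref{products}).

Several ideas are borrowed. The concluding argument, in which a polynomial of small degree is seen to be non-zero because its lowest term is $\pm\theta^r$, is that of \cite{ANT}. Our congruence \eqref{congruence} takes the place of Proposition 2.5 there, and our Proposition \ref{products} takes the place of Lemma 2.3 and Proposition 2.9. Lemma \ref{inversion} is a case of Lagrange inversion. Lemma \ref{interpolation} rests on Euler's formula for the dual of a power basis; similar combinations of Carlitz polynomials, evaluated at torsion points, are the Gauss sums of D. Thakur (\cite{THA}). The device of shortening a product of $\mathbb F_q$-linear polynomials by removing a $q$th power was used, for a different family of polynomials, by F. Pellarin and R. Perkins in their Universal Relations Lemma (\cite{PP}).

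\section{Proof of Theorem \ref{main}}

\subsection{Notation}\label{notation}
For $j\geq 0$, put $D_j=\prod_{i=0}^{j-1}(\theta^{q^j}-\theta^{q^i})$ and $l_j=\prod_{i=1}^{j}(\theta-\theta^{q^i})$. If $n=\sum_j b_jq^j$ with $0\leq b_j<q$, then $\Pi(n)=\prod_jD_j^{b_j}$. A power series is called \emph{linear} if all its exponents are powers of $q$. We take the following standard facts from \cite{GOS}, chapter 3. The formal series
$$\exp_C(z)=\sum_{j\geq 0}\frac{z^{q^j}}{D_j},\qquad \log_C(x)=\sum_{j\geq 0}\frac{x^{q^j}}{l_j}$$
are inverse to each other under composition. For $a\in A$, the series
\begin{equation}\label{defC}
C_a(x)=\exp_C(a\log_C(x))=\sum_{j\geq 0}a^{q^j}\,\frac{\log_C(x)^{q^j}}{D_j}
\end{equation}
depends $\mathbb F_q$-linearly on $a$, and $C_1=x$, $C_{\theta a}=\theta C_a+C_a^q$. Hence $C_a$ is a linear polynomial in $A[x]$, which is monic of degree $q^{\deg a}$ when $a$ is monic.

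We fix a monic irreducible $P\in A$ of degree $d$. For $f\in K[[x]]$, we put
$$\lambda(f)=\text{the coefficient of $x^{q^d}$ in $f$}.$$
The classes of $\theta,\theta^q,\ldots,\theta^{q^{d-1}}$ are the $d$ distinct roots of $P$ in $A/PA$. Thus $D_j$ and $l_j$ are prime to $P$ for $j<d$, and so is $\Pi(n)$ for $n<q^d$. It follows that, in degrees less than $q^d$, the coefficients of $\log_C(x)^{q^j}/D_j$ are $P$-integral for $j<d$; they are zero for $j\geq d$. Taking $a=P$ in \eqref{defC}, we recover the classical congruence
\begin{equation}\label{frobenius}
C_P(x)\equiv x^{q^d}\pmod P.
\end{equation}

\subsection{The series $\log_C(x)^N$}

\begin{lemma}\label{digits}
A product of fewer than $d(q-1)$ linear series has no term of degree $q^d-1$.
\end{lemma}

\begin{proof}
A sum of $k$ powers of $q$ has digit sum at most $k$, whereas $\ell_q(q^d-1)=d(q-1)$.
\end{proof}

\begin{lemma}\label{inversion}
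For $1\leq N<q^d$, we have
$$\frac{BC_{q^d-N}}{\Pi(q^d-N)}=\lambda\big(\log_C(x)^N\big).$$
\end{lemma}

\begin{proof}
Write $\log_C(x)^N=\sum_{m\geq 0}c_mx^{m+1}$. Substituting $x=\exp_C(z)$ gives
$$\frac{z^N}{\exp_C(z)}=\sum_{m\geq 0}c_m\exp_C(z)^{m}.$$
We compare the coefficients of $z^{q^d-1}$. On the left we find $BC_{q^d-N}/\Pi(q^d-N)$, by \eqref{defBC}. On the right, the terms with $m>q^d-1$ contribute nothing. By Lemma \ref{digits}, neither do those with $m<q^d-1$, since $\exp_C(z)^m$ is then a product of $\ell_q(m)<d(q-1)$ linear series $\exp_C(z)^{q^i}$. The remaining term contributes $c_{q^d-1}=\lambda(\log_C(x)^N)$.
\end{proof}

\subsection{The polynomials $g_n$}
Write $P=\sum_{i=0}^da_i\theta^i$ with $a_i\in\mathbb F_q$, and let $P'$ be its derivative. For $-1\leq n<d$, put
$$P_n=\sum_{i=n+1}^da_i\theta^{i-n-1},\qquad g_n=C_{P_n}(x).$$
Then $g_n$ is linear and monic of degree $q^{d-1-n}$, and $g_{-1}=C_P$. From $P_{n-1}=\theta P_n+a_n$ we get
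\begin{equation}\label{relation}
g_n^q=g_{n-1}-\theta g_n-a_nx\qquad(0\leq n<d).
\end{equation}

\begin{lemma}\label{interpolation}
Let $0\leq e<d$. In each degree less than $q^d$, the coefficients of
$$\frac{(P')^{q^e}}{D_e}\log_C(x)^{q^e}\qquad\text{and}\qquad\sum_{n=0}^{d-1}\theta^{nq^e}g_n$$
are $P$-integral and congruent modulo $P$.
\end{lemma}

\begin{proof}
Consider the polynomial
$$Q(X,Y)=\frac{P(X)-P(Y)}{X-Y}=\sum_{n=0}^{d-1}P_n(X)Y^n.$$
Since $P_n^{q^j}=P_n(\theta^{q^j})$, formula \eqref{defC} gives
$$\sum_{n=0}^{d-1}\theta^{nq^e}g_n=\sum_{j\geq 0}Q(\theta^{q^j},\theta^{q^e})\,\frac{\log_C(x)^{q^j}}{D_j}.$$
In degrees less than $q^d$, only the series $\log_C(x)^{q^j}/D_j$ with $j<d$ contribute, and their coefficients are $P$-integral. For such a $j$ different from $e$, we have $Q(\theta^{q^j},\theta^{q^e})\equiv 0\pmod P$, because $\theta^{q^j}$ and $\theta^{q^e}$ are distinct roots of $P$ in $A/PA$. Finally, $Q(\theta^{q^e},\theta^{q^e})=P'(\theta^{q^e})=(P')^{q^e}$.
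\end{proof}

For ${\bf n}=(n_1,\ldots,n_s)\in\{0,\ldots,d-1\}^s$, we write $g_{\bf n}=g_{n_1}\cdots g_{n_s}$, $|{\bf n}|=n_1+\cdots+n_s$ and $\max{\bf n}=\max_in_i$.

\begin{proposition}\label{products}
Let $0\leq r<d$ and $s=q+r(q-1)$.\par
\noindent 1) We have $\lambda(g_0^s)\equiv(-\theta)^r\pmod P$.\par
\noindent 2) For every ${\bf n}\in\{0,\ldots,d-1\}^s$, the element $\lambda(g_{\bf n})$ is congruent modulo $P$ to an $\mathbb F_p$-linear combination (possibly empty) of the powers $\theta^{r-j}$ such that
\begin{equation}\label{range}
\max{\bf n}\leq j\leq r\qquad\text{and}\qquad qj\leq|{\bf n}|.
\end{equation}
\end{proposition}

\begin{proof}
If each index occurs at most $q-1$ times in ${\bf n}$, then $g_{\bf n}$ has degree at most $(q-1)(1+q+\cdots+q^{d-1})<q^d$, so that $\lambda(g_{\bf n})=0$. Otherwise $g_{\bf n}=g_n^qM$ for some $n$, where $M$ is the product of the $r(q-1)$ remaining factors. Since $r<d$, Lemma \ref{digits} shows that $\lambda(xM)=0$. Hence \eqref{relation} gives
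\begin{equation}\label{recursion}
\lambda(g_n^qM)=\lambda(g_{n-1}M)-\theta\,\lambda(g_nM).
\end{equation}

We argue by induction on $r$. If $r=0$, then $M=1$, and the right side of \eqref{recursion} is $1$ for $n=0$ and $0$ for $n\geq 1$. Both assertions follow.

Let $r\geq 1$. The product $g_nM$ has $q+(r-1)(q-1)$ factors. Its largest index is $\max{\bf n}$, and the sum of its indices is at most $|{\bf n}|$. By induction, $\theta\lambda(g_nM)$ has the form required in 2). It remains to treat $\lambda(g_{n-1}M)$.

If $n=0$, then \eqref{frobenius} gives $\lambda(g_{-1}M)\equiv M(0)=0\pmod P$. In particular $\lambda(g_0^s)\equiv-\theta\lambda(g_0^{s-q+1})$, which proves 1).

If $n\geq 1$, the largest index in $g_{n-1}M$ is at least $\max{\bf n}-1$, and the sum of the indices is $|{\bf n}|-(q-1)n-1\leq|{\bf n}|-q$. By induction, $\lambda(g_{n-1}M)$ is congruent to an $\mathbb F_p$-linear combination of powers $\theta^{r-1-i}$ with $\max{\bf n}-1\leq i\leq r-1$ and $qi\leq|{\bf n}|-q$. These are the conditions \eqref{range} for $j=i+1$.
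\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s=\ell_q(N)$ and write $N=q^{e_1}+\cdots+q^{e_s}$, so that $0\leq e_i<d$ and $\Pi(N)=D_{e_1}\cdots D_{e_s}$. If $s=1$, then $N=q^e$ with $1\leq e<d$, and Lemma \ref{inversion} gives $BC_{q^d-N}=\Pi(q^d-N)/l_{d-e}^{q^e}$, which is a unit at $P$.

Assume that $s\geq 2$. As $s\equiv N\equiv 1\pmod{q-1}$, we have $s=q+r(q-1)$, and $r<d$ because $s\leq d(q-1)$. In a product of at least two series without constant term, the coefficient of $x^{q^d}$ involves only the coefficients of the factors in degrees less than $q^d$. We may therefore apply Lemma \ref{interpolation} to each factor of
$$\frac{(P')^N}{\Pi(N)}\log_C(x)^N=\prod_{i=1}^s\frac{(P')^{q^{e_i}}}{D_{e_i}}\log_C(x)^{q^{e_i}}.$$
With Lemma \ref{inversion}, this gives a congruence between $P$-integral elements:
\begin{equation}\label{congruence}
\frac{(P')^N}{\Pi(N)\Pi(q^d-N)}\,BC_{q^d-N}\equiv\sum_{{\bf n}\in\{0,\ldots,d-1\}^s}\theta^{w({\bf n})}\lambda(g_{\bf n})\pmod P,
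\end{equation}
where $w({\bf n})=n_1q^{e_1}+\cdots+n_sq^{e_s}$. The factor in front of $BC_{q^d-N}$ is a unit at $P$.

By Proposition \ref{products}, the term ${\bf n}={\bf 0}$ is congruent to $(-\theta)^r$, and every other term is congruent to an $\mathbb F_p$-linear combination of powers $\theta^{r+w({\bf n})-j}$ with $j$ as in \eqref{range}. For such ${\bf n}\neq{\bf 0}$ and $j$, we have
$$j<|{\bf n}|\leq w({\bf n})\leq N\max{\bf n}\leq Nj,$$
and so $0<w({\bf n})-j\leq r(N-1)$. The right side of \eqref{congruence} is thus congruent to $(-\theta)^rF$, where
$$F\in\mathbb F_p[\theta],\qquad F(0)=1,\qquad \deg F\leq r(N-1).$$
Both $(-\theta)^r$ and $F$ are non-zero polynomials of degree less than $d$, so $P$ divides neither of them.
\end{proof}

\section{An example}

The congruence \eqref{congruence} was obtained without the hypothesis $d>r(N-1)$, so it also detects the primes of small degree. Take $q=2$ and $N=7=1+2+4$, so that $s=3$ and $r=1$, and let $d\geq 3$. By Proposition \ref{products}, only the products $g_0^3$, $g_1^2g_0$ and $g_1^3$ can contribute. We have $\lambda(g_0^3)\equiv\theta\pmod P$, and \eqref{recursion} gives
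$$\lambda(g_1^2g_0)=\lambda(g_0^2)-\theta\lambda(g_1g_0)=1,\qquad\lambda(g_1^3)=\lambda(g_0g_1)-\theta\lambda(g_1^2)=0.$$
The right side of \eqref{congruence} is therefore congruent to
$$\theta+\theta^{1+2}+\theta^{1+4}+\theta^{2+4}=\theta(\theta+1)(\theta^4+\theta+1).$$
Hence a prime $P$ of degree $d\geq 3$ divides $BC_{2^d-7}$ if and only if $P=\theta^4+\theta+1$. The divisibility of $BC_9$ by this prime appears in the tables of L. Taelman (\cite{TAE}, Table 1).

\end{document}
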